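\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathscr D}
\newcommand{\cH}{\mathscr H}
\newcommand{\cN}{\mathscr N}
\newcommand{\cP}{\mathscr P}
\newcommand{\cS}{\mathscr S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Signatures of Cheeger spaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact oriented smoothly stratified pseudomanifold with
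boundary, of arbitrary depth, carrying a self-dual mezzoperversity. For $M$
and all its Galois coverings we prove that the de Rham and Hodge signatures
agree and are given by a formula of Atiyah--Patodi--Singer type. This removes
the Witt assumption, and the rescaling of the metric, from the theorems of
Piazza and Vertman. The main step is a local signature theorem, with a smooth
conformally invariant density on every stratum, which is proved without
constructing the heat kernel. It follows that eta invariants exist on Cheeger
spaces, and that the Cheeger--Gromov rho invariant of the boundary is a
signature defect. We end with two examples. The first shows that the formula
is false for general pseudomanifolds. The second shows that the rho invariant,
unlike the signature of a closed space, depends on the mezzoperversity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

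\subsection{Signatures of manifolds with boundary and of their coverings}
Let $(M,g)$ be a compact oriented Riemannian manifold of dimension $4n$, of
product type near its boundary $N$. On the collar the signature operator is
identified with $\partial_r+B$, where $r$ is the inward coordinate. Let
$M_\Gamma\to M$ be a Galois covering, and let $M_{\Gamma,\infty}$ be obtained
from it by attaching a half-infinite cylinder. One considers
\begin{itemize}
\item the de Rham signature $\sign^\Gamma_{\rm dR}(M_\Gamma,N_\Gamma)$, defined
on reduced relative $L^2$-cohomology;
\item the Hodge signature $\sign^\Gamma_{\rm Ho}(M_{\Gamma,\infty})$, defined on
$L^2$-harmonic forms;
\item the eta invariant of the even part of $B$, that is
\begin{equation}\label{eta}
\eta_\Gamma(N)=\frac1{2\sqrt\pi}\int_0^\infty
\Tr_\Gamma\bigl(Be^{-tB^2}\bigr)\frac{dt}{\sqrt t}.
\end{equation}
\end{itemize}
We omit $\Gamma$ when it is trivial. These numbers satisfy
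\begin{equation}\label{smooth}
\sign^\Gamma_{\rm dR}(M_\Gamma,N_\Gamma)=\sign^\Gamma_{\rm Ho}(M_{\Gamma,\infty})
=\int_ML(g)-\eta_\Gamma(N).
\end{equation}
For trivial $\Gamma$ this is due to Atiyah, Patodi and Singer \cite{APS}. In
general the first equality is due to L\"uck and Schick \cite{LS} and the second
to Vaillant \cite{Va}. Subtraction shows that the Cheeger--Gromov invariant
$\rho_\Gamma(N)=\eta_\Gamma(N)-\eta(N)$ is a signature defect:
\begin{equation}\label{defect}
\sign_{\rm dR}(M,N)-\sign^\Gamma_{\rm dR}(M_\Gamma,N_\Gamma)=\rho_\Gamma(N).
\end{equation}

\subsection{Signatures of Witt spaces}
A stratified pseudomanifold is a Witt space if the middle intersection
cohomology of every even-dimensional link vanishes. Signature formulae were
obtained by Cheeger \cite{Ch3} for conical points and for piecewise flat
metrics, and by Br\"uning \cite{Br} in depth one. Albin and Gell-Redman
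\cite{AGR} treated wedge metrics in arbitrary depth through a microlocal
construction of the heat kernel. Using that construction, Piazza and Vertman
\cite{PV2} extended \eqref{smooth} and \eqref{defect} to Witt spaces with
boundary, with one additional integral for each singular stratum. They rescale
the metric so that the signature operator is essentially self-adjoint.

\subsection{Signatures of Cheeger spaces}
Cheeger \cite{Ch1} observed that at a non-Witt conical point one can restore
Poincar\'e duality by choosing a Lagrangian subspace of the middle cohomology
of the link. For general stratifications such a system of choices is called a
\emph{self-dual mezzoperversity}, and a space carrying one is a \emph{Cheeger
space}. The topological theory is due to Banagl \cite{Ba1}, and the Hodge
theory to Albin, Leichtnam, Mazzeo and Piazza \cite{ALMP2}. The signature of a
closed Cheeger space does not depend on the choices \cite{ALMP3}, and it is
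multiplicative under finite coverings \cite{Ba2}. Secondary invariants in
$K$-theory are constructed in \cite{AP}.

Less is known about local formulae. The index theorem of \cite{AGR} allows
perturbations which make the link operators invertible, and an application to
Cheeger spaces is announced there. Its local terms are those of the perturbed
operator. Eta invariants of operators that are not essentially self-adjoint
were left open in \cite{PV1} already in depth one, because the required heat
kernel construction was missing. We know of no signature formula for the
unperturbed operator on a general Cheeger space.

\subsection{Goals of this article and main results}
We answer the following question.

\medskip
\noindent\emph{Do \eqref{smooth} and \eqref{defect} hold without the Witt
assumption?}
\medskip

The answer is yes for all Cheeger spaces and no for arbitrary pseudomanifolds.
Wedge metrics are defined in \S\ref{s:spaces}. They need not be rigid, totally
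geodesic or suitably scaled. The operator $D=d+d^*$ is always that of the
Hilbert complex determined by the mezzoperversity, see \S\ref{s:complex}.

\begin{thm}\label{main}
Let $M$ be a compact oriented Cheeger space of dimension $4n$ with boundary
$N$, and let $g$ be a wedge metric of product type near $N$. For every Galois
covering $M_\Gamma$, including the trivial one,
\[
\sign^\Gamma_{\rm dR}(M_\Gamma,N_\Gamma)=\sign^\Gamma_{\rm Ho}(M_{\Gamma,\infty})
=\int_ML(g)+\sum_Y\int_Yb_Y-\eta_\Gamma(N).
\]
The sum runs over the singular strata. The densities $b_Y$ do not depend on the
covering, and all integrals converge absolutely.
\end{thm}

The terms of this formula are provided by the next two theorems.

\begin{thm}\label{local}
Let $X$ be a closed oriented Cheeger space of dimension $4n$ with a wedge
metric $g$. Each singular stratum $Y$ carries a density $b_Y$ such that, for
$\varphi\in C^\infty(X)$, $\vartheta<1$ and $t\to0$,
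\[
\Str\bigl(\varphi e^{-tD^2}\bigr)=\int_X\varphi L(g)+\sum_Y\int_Y\varphi\,b_Y
+O(t^{\vartheta/2}).
\]
The densities $L(g)$ and $b_Y$ are locally determined, smooth on the resolved
strata, and unchanged if $g$ is replaced by $e^{2\sigma}g$ with
$\sigma\in C^\infty(X)$.
\end{thm}

\begin{thm}\label{etathm}
Let $N$ be any closed oriented Cheeger space of dimension $4n-1$ with a wedge
metric, and let $N_\Gamma$ be any Galois covering. Then
$\Tr_\Gamma(Be^{-tB^2})=O(t^{-\epsilon})$ as $t\to0$, for every $\epsilon>0$.
In particular \eqref{eta} converges absolutely.
\end{thm}

In the situation of \cite{PV2}, the local terms there and in Theorem \ref{main}
add up to the limit of the same heat supertrace. So Theorem \ref{main} contains
the two signature theorems of that paper. The defect formula requires no
smoothness of the metric.

\begin{cor}\label{rho}
Let $N$ be as in Theorem \ref{etathm}, with any measurable metric
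quasi-isometric to a wedge metric. The integral \eqref{eta}, with
$\Tr_\Gamma-\Tr$ in place of $\Tr_\Gamma$, converges. Its value $\rho_\Gamma(N)$
is independent of the metric. If $N_\Gamma$ bounds a covering $M_\Gamma$ of a
compact Cheeger space $M$, then \eqref{defect} holds.
\end{cor}

The de Rham signature can be defined on any pseudomanifold by means of the
minimal extension of $d$, as in \cite{PV2}. One might therefore hope to drop the
mezzoperversity altogether. This is impossible, even when the boundary is
smooth.

\begin{thm}\label{sharp}
Let $Z$ be a closed oriented manifold of dimension $4m>0$. Let $M$ be the
product of the lens space $L(3,1)$ with the cone over $Z$, and let $M_\Gamma$
be the covering induced by $S^3\to L(3,1)$. Then \eqref{defect} holds for the
minimal extension if and only if $M$ admits a self-dual mezzoperversity.
\end{thm}

We also show in \S\ref{s:examples} that $\rho_\Gamma$ can vary continuously
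with the mezzoperversity. Two matters are not treated here. We obtain $b_Y$ as
the limit \eqref{bY}, not as a closed expression in Bismut--Cheeger forms, and
we do not compare the $\Gamma$-signatures with sheaf-theoretic ones.

The proof of Theorem \ref{local} is an induction over the strata. We blow up
the metric at a point of a $k$-dimensional stratum. Reflections in $O(k)$ then
remove all negative powers of $t$, in the manner of Gilkey's invariance theory
\cite{Gi,ABP}. A logarithmic divergence could remain. It is removed by the
reflections of hyperbolic space $\mathbb H^{k+1}$, which are available because
the densities on the larger strata are conformally invariant. The only
analytic inputs are finite propagation speed \cite{CGT} and smooth dependence
of $f(D)$ on a measurable metric, in the spirit of Teleman \cite{Te}. Capping
the boundary with a cone is Cheeger's idea \cite{Ch3}, and the spectral cutoff
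in \S\ref{s:sign} is that of \cite{LS}.

The paper is organized as follows. In \S\ref{s:spaces} and \S\ref{s:complex} we
set up the metrics and Hilbert complexes. Local supertraces are studied in
\S\ref{s:traces}, and Theorem \ref{local} is proved in \S\ref{s:local}. We
compare the two signatures in \S\ref{s:sign} and prove the signature formula in
\S\ref{s:formula}. The examples are in \S\ref{s:examples}.

\section{Stratified spaces with wedge metrics}\label{s:spaces}

\subsection{Smoothly stratified spaces}
All spaces are oriented Thom--Mather pseudomanifolds. We use the following
facts about them and their resolutions to manifolds with corners, see
\cite[\S2]{ALMP1} and \cite[\S1.1]{AGR}.

A point of a singular stratum $Y$ of dimension $k$ has a chart $V\times C(Z)$.
Here $V\subset\R^k$ is a ball and $C(Z)$ is the cone over a closed, possibly
disconnected, stratified space $Z$ of positive dimension. The chart is resolved
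by $V\times[0,1)\times Z^{\rm res}$. We write its points as $(x,z)$ with
$x=(y,r)$. The product of a ball in $V\times(0,1)$ with a chart of $Z$ is again
a chart. Near $Y$, changes of chart have the form
\begin{equation}\label{change}
(y,r,z)\mapsto(\psi(y),r,\theta_y(z)),
\end{equation}
where $\theta_y$ is a smooth family of isomorphisms of links. An
\emph{isomorphism} is a map that lifts to a diffeomorphism of resolutions and
has the form \eqref{change} in charts. We also use \emph{base changes}. These
are diffeomorphisms
\[
(y,r)\mapsto(\psi(y)+O(r^2),\,r\kappa(y,r)),\qquad\kappa>0,
\]
extended by the identity on $Z$. On $\{r>0\}$ they are isomorphisms.

The algebra $C^\infty(X)$ consists of the continuous functions on $X$ which are
smooth on the resolution. It contains partitions of unity. Its differentials
span the wedge cotangent bundle, which in a chart is spanned by the $dx^i$ and
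by $r$ times the wedge covectors of $Z$.

\subsection{Wedge metrics}
In a chart, a smooth symmetric wedge tensor has the form
\begin{equation}\label{metric}
g=a_{ij}(x)\,dx^idx^j+2r\,\alpha_i(x)\,dx^i+r^2\gamma(x).
\end{equation}
Here $a_{ij}(x)$, $\alpha_i(x)$ and $\gamma(x)$ are smooth families of
functions, wedge one-forms and symmetric wedge tensors on $Z^{\rm res}$.

\begin{defn}
A \emph{wedge metric} is a positive definite smooth wedge tensor such that, in
each chart, at $r=0$,
\[
a_{ij}\,dx^idx^j=g_Y(y)+w(y)^2dr^2,\qquad\alpha_i=0,
\]
where $g_Y$ and $w$ do not depend on $z$. An \emph{admissible metric} is a
measurable metric on the regular part which is quasi-isometric to a wedge
metric.
\end{defn}

These are the iterated cone-edge metrics of \cite{PV2}, with the higher order
term taken to be smooth on the resolution. The factor $w$ is forced by
iteration, as in $dr^2+r^2(ds^2+s^2g_F)$. The conditions are preserved by
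changes of chart, by base changes, and by linear combinations with nonnegative
coefficients in $C^\infty(X)$, provided the result is positive definite. In
particular wedge metrics exist. On a compact space the admissible metrics form
an open subset of the Banach space $L^\infty$ of bounded symmetric tensors.

Boundaries are collared, and all structures are products on the collar. Metrics
are lifted to Galois coverings. We write $\Tr_\Gamma$ and $\dim_\Gamma$ for the
von Neumann trace and dimension \cite{Lu}.

\section{Hilbert complexes on Cheeger spaces}\label{s:complex}

We follow the inductive scheme of \cite{ALMP2}, but we construct the domains
directly, since we need them for unscaled and measurable metrics. No analytic
result of \cite{ALMP2} is used.

\subsection{Self-dual and summable complexes}
Consider a Hilbert complex \cite{BL} given by a closed extension $d$ of the
exterior derivative. We call it \emph{self-dual} if $d^*=\pm*d*$, including
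domains. Equivalently, a form $\eta$ with $\eta,d\eta\in L^2$ lies in the domain
exactly when $\int d(\omega\wedge\eta)=0$ for all $\omega$ in the domain. A
self-dual complex has no proper self-dual extension.

Put $D=d+d^*$ and $\cN(\Lambda)=\Tr_\Gamma\mathbf 1_{[-\Lambda,\Lambda]}(D)$. We
call the complex \emph{summable} if $\cN$ has polynomial growth. By the min-max
principle for $d$, a quasi-isometry with constant $C$ changes $\cN$ by at most
a dilation of $\Lambda$ by a fixed power of $C$. So neither property depends on
the admissible metric. Both pass to tensor products of Hilbert complexes. The
domain of such a product is the graph closure of the algebraic tensor product.

\begin{lemma}\label{glue}
Let $\chi_i$ be finitely many real $\Gamma$-invariant functions with bounded
differentials and $\sum\chi_i^2=1$. Suppose that $\chi_i$ maps the domain of
$D$ into that of a summable operator $D_i$ which agrees with $D$ near the
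support of $\chi_i$. Then $D$ is summable.
\end{lemma}

\begin{proof}
On the range of $\mathbf 1_{[-\Lambda,\Lambda]}(D)$ we have
$\sum\|D_i\chi_i\omega\|^2\le2(\Lambda^2+C^2)\|\omega\|^2$. Put
$\Lambda'=2(\Lambda+C)$. The map
$\omega\mapsto(\mathbf 1_{[-\Lambda',\Lambda']}(D_i)\chi_i\omega)_i$ is then
injective on this range, so $\cN(\Lambda)\le\sum\cN_i(\Lambda')$.
\end{proof}

\subsection{The model wedge}
Let $Z$ be a closed stratified space of dimension $l$, or a Galois covering of
one, with a summable self-dual complex. On $\T^k\times(0,2)\times Z$ take the
metric $dy^2+dr^2+\varrho^2g_Z$, where $\varrho=\min(r,2-r)$. Let $\cD_{\max}$
consist of the forms $\omega$ with $\omega,d\omega\in L^2$ such that
$\chi(r)\omega$ lies in the tensor product complex for all
$\chi\in C_c^\infty(0,2)$. Let $\cD_{\min}$ be the graph closure of these forms
$\chi\omega$.

If $l=2\nu$, we assume $\Gamma$ trivial and fix a real Lagrangian subspace
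$W\subset H^\nu(Z)$, represented by harmonic forms. If $l$ is odd we put $W=0$.
Define $\cD_W$ as the graph closure of the span of $\cD_{\min}$ and the forms
\begin{equation}\label{gen}
\beta\wedge v,\qquad\beta\in\Omega^*(\T^k\times[0,2]),\quad v\in W.
\end{equation}

Let $\Pi$ be the projection onto $\ker\Delta_Z$, and let
$\Pi_\delta=\mathbf 1_{[\delta^2,\infty)}(\Delta_Z)$. Following Cheeger
\cite{Ch2}, put $K=\pm d_Z^*\Delta_Z^{-1}\Pi_\delta$, where the sign is the
parity of the degree in $(y,r)$. Since $K$ lowers the degree along $Z$ by one,
\begin{equation}\label{homotopy}
dK+Kd=\Pi_\delta\ \text{ on }\cD_{\max},\qquad
\|\varrho^{-1}K\omega\|\le\delta^{-1}\|\omega\|.
\end{equation}

\begin{lemma}\label{cone}
We have $\cD_{\max}\cap\varrho L^2\subset\cD_{\min}$. The complex $\cD_W$ is
self-dual and summable. If $l$ is odd or $H^\nu(Z)=0$, then
$\cD_{\min}=\cD_{\max}$.
\end{lemma}

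\begin{proof}
For the first claim use cutoffs $\chi_j(r)\to1$ with $|d\chi_j|\le C/\varrho$,
and dominated convergence. By \eqref{homotopy}, if $\omega\in\cD_{\max}$ then
$K\omega$ and $Kd\omega$ lie in $\cD_{\min}$, and hence so does
$\Pi_\delta\omega$. Letting $\delta\to0$ gives
$(1-\Pi)\cD_{\max}\subset\cD_{\min}$. The adjoint of $d_{\min}$ is
$\pm*d_{\max}*$, so the complex is self-dual on the range of $1-\Pi$.

A harmonic $p$-form on $Z$ contributes the de Rham complex of $\T^k\times(0,2)$
with weight $\varrho^c$, where $c=l-2p$. If $c\ne0$, its minimal and maximal
domains agree. Indeed, Fourier expansion reduces this to $k=0$. For $c\ge1$,
bounded functions are dense in the maximal domain and logarithmic cutoffs have
energy tending to zero. The case $c\le-1$ follows by taking adjoints. If $c=0$,
then $\cD_W$ imposes absolute boundary conditions on $W$ and relative ones on
$W^\perp=*W$. This proves self-duality and the last claim.

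The algebraic tensor product of $\Omega^*(\T^k)$ with the complex for $k=0$ lies
in $\cD_W$. By self-duality, $\cD_W$ is the tensor product. So it suffices to
prove summability for $k=0$.

The complex of $Z$ is the sum of its harmonic forms and a direct integral of
two-term complexes $e\mapsto\lambda e'$ with $\lambda>0$. Those with
$\lambda\le\Lambda$ have total $\Gamma$-multiplicity at most $\cN_Z(\Lambda)$.
Over $(0,2)$ each gives a three-term complex, which is acyclic by
\eqref{homotopy}. Its spectrum is therefore determined by the Laplacians in its
bottom and top degrees. The quadratic form in the bottom degree, and by duality
also that in the top degree, is a restriction of
\[
\int_0^2\bigl(|a'|^2+\lambda^2\varrho^{-2}|a|^2\bigr)\varrho^c\,dr
\quad\text{on }L^2(\varrho^cdr),
\]
for some integer $c$. The same holds with $\lambda=0$ for the two-term complex
coming from a harmonic form. There is no spectrum below $\lambda^2$.

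On $(0,1)$ we have $a=\mathrm{const}+Ia'$, where $I=\int_1^r$ if $c\ge0$ and
$I=\int_0^r$ if $c<0$. The Hilbert--Schmidt norm of $I$ on $L^2(r^cdr)$ is at
most $1$. The same applies on $(1,2)$. Hence a subspace on which
$\|a'\|\le\Lambda\|a\|$ has dimension at most $2+2\Lambda^2$. It follows that
$\cN(\Lambda)\le C(1+\Lambda^2)\cN_Z(\Lambda)$.
\end{proof}

\subsection{Self-dual mezzoperversities}
The following definition and proposition are established together, by induction
on the largest codimension $c$ of a stratum. For $c=0$ there is no choice to
make, and $\cD$ consists of all forms with $\omega,d\omega\in L^2_{\rm loc}$.

\begin{defn}
A \emph{self-dual mezzoperversity} on $X$ consists of
\begin{enumerate}
\item a self-dual mezzoperversity on the complement of the strata of
codimension $c$;
\item if $c=2\nu+1$, a real Lagrangian $W\subset H^\nu(Z)$ for each chart at a
stratum of codimension $c$, compatible with the maps $\theta_y^*$ in
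\eqref{change}.
\end{enumerate}
Here $H^\nu(Z)$ is the cohomology of the complex that (1) induces on the link.
A \emph{Cheeger space} is a space together with such a choice.
\end{defn}

\begin{prop}\label{sheaf}
A self-dual mezzoperversity determines a sheaf $\cD$ of forms with the following
properties.
\begin{enumerate}
\item[(i)] It is preserved by $d$, by multiplication by $C^\infty(X)$, by base
changes, and by isomorphisms that respect the mezzoperversity.
\item[(ii)] If $X$ is closed, the sections with $\omega,d\omega\in L^2$ form a
summable self-dual complex on $X$ and on every Galois covering $X_\Gamma$.
\item[(iii)] If $P$ is a product of lines and circles, the complex of
$P\times X_\Gamma$ is the tensor product of those of the factors.
\end{enumerate}
\end{prop}

\begin{proof}
Identify a chart at a stratum $Y$ of codimension $c$ with an open subset of the
model. A form is a section of $\cD$ near a point of $Y$ if it lies in $\cD_W$
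after multiplication by a cutoff equal to $1$ near that point. Off $Y$ this
agrees with the previous definition, by (iii) for $Z$.

(i) By induction, all the operations in question preserve $\cD_{\min}$ and
$\cD_{\max}$ locally. So we need only consider the forms \eqref{gen}. Base
changes preserve them. A function in $C^\infty(X)$ has the form
$\varphi_0(y)+O(r)$, so multiplication by it preserves them modulo
$\cD_{\max}\cap\varrho L^2\subset\cD_{\min}$.

It remains to consider $\Theta(y,z)=(y,\theta_yz)$. We allow different metrics
on the two links, so that independence of the link metric is proved too. For
$v\in W$, the form $\Theta^*v$ is a closed section of $\cD$ over $V\times Z$, by
induction. Choose $\delta^2$ below the first positive eigenvalue of $\Delta_Z$.
By (iii),
\[
\Theta^*v=\Pi\Theta^*v+dK\Theta^*v.
\]
An $r$-independent $L^2$ form of degree less than $\nu$ along $Z$ lies in
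$\varrho L^2$. Hence $K\Theta^*v$, and with it $dK\Theta^*v$, lies locally in
$\cD_{\min}$. So do the components of $\Pi\Theta^*v$ of degree less than $\nu$
along $Z$, each of which is closed. The remaining component is a closed function
on $V$ with values in $H^\nu(Z)$. It is the constant $[\theta_y^*v]$, which lies
in the given Lagrangian. This proves (i), and shows that $\cD$ is well defined.

(ii) Take a partition $\sum\chi_i^2=1$ subordinate to evenly covered charts.
The Stokes criterion for self-duality localizes by (i), and it holds in each
model by Lemma \ref{cone}. Summability follows from Lemma \ref{glue}. Here
$D_i$ is the model operator, for an admissible metric that extends the given
one, tensored with $\ell^2\Gamma$.

(iii) The same localization proves self-duality on $P\times X_\Gamma$. Wedge
product with a form in $\Omega_c^*(P)$ preserves the forms \eqref{gen}, and by
induction it preserves $\cD_{\min}$. Hence the tensor product complex is
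contained in that of $P\times X_\Gamma$. Both are self-dual, so they agree.
\end{proof}

The same argument gives self-duality on spaces with cylindrical ends. On a Witt
space the groups $H^\nu(Z)$ vanish \cite{Ch2}, and we recover the unique closed
extension of $d$ used in \cite{PV2}.

\section{Local supertraces}\label{s:traces}

Let $X$ be a closed Cheeger space of dimension $4n$ with an admissible metric
$g$. The grading $\tau=i^{p(p-1)+2n}*$ on $p$-forms anticommutes with $D$ by
self-duality. Put $\Str=\Tr(\tau\,\cdot)$. Let $\cS$ be the space of even
Schwartz functions. Let $\cP\subset\cS$ be the Fr\'echet subspace of those whose
Fourier transform is supported in $[-1,1]$. For $f\in\cS$ and
$\varphi\in L^\infty$ put
\[
S_h(g,\varphi)=\Str\bigl(\varphi f(hD_g)\bigr).
\]
This changes sign with the orientation, and
$S_h(g,\varphi)=S_{h/\eps}(\eps^{-2}g,\varphi)$.

\subsection{Dependence on the metric}

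\begin{lemma}\label{smoothdep}
For $f\in\cP$, the map $g\mapsto\tau_gf(D_g)$ is smooth from the admissible
metrics, with the $L^\infty$ topology, to the trace class operators.
\end{lemma}

\begin{proof}
The space $L^2$ and the operator $d$ do not depend on $g$. The inner product
and $\tau_g$ depend smoothly on $g$. Hence so do the $g$-orthogonal projections
$P_g$ and $Q_g$ onto the fixed closed subspaces $\operatorname{im}d$ and
$\ker d$.

Let $G$ be the partial inverse of $d$ for one fixed metric. By summability it
lies in a Schatten class $\mathcal L^p$ with $p\in\mathbb N$. The partial
inverse of $d$ for $g$ is $G_g=(1-Q_g)GP_g$, and that of $D_g$ is
$T_g=G_g+G_g^{*}$, the adjoint being taken with respect to $g$. So $T_g$ is
smooth with values in $\mathcal L^p$. The same holds for the harmonic
projection $H_g=Q_g-P_g$, which has finite rank. Now
\[
(z-D_g)^{-1}=-T_g(1-zT_g)^{-1}+z^{-1}H_g.
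\]
For $1\le|\operatorname{Im}z|\le2$ we have $\|(1-zT_g)^{-1}\|\le C(1+|z|)$. So
the resolvent is smooth with values in $\mathcal L^p$, and its derivatives are
polynomially bounded in $z$.

Write $f(D)=(D+2i)^{-p}F(D)$, where $F(z)=(z+2i)^pf(z)$ is entire and decays
rapidly in horizontal strips. The first factor is smooth in trace norm. The
second is smooth in operator norm, by Cauchy's formula on the lines
$\operatorname{Im}z=\pm1$.
\end{proof}

\subsection{Finite propagation speed}

\begin{lemma}\label{prop}
Let $\psi\in C^\infty(X)$ be real with $|d\psi|_g\le1$, and let $\hat f$ be
smooth and supported in $[-1,1]$. If $\omega$ is supported in $\{\psi\ge a\}$,
then $f(hD)\omega$ is supported in $\{\psi\ge a-h\}$. It depends only on the
metric and the complex near that set.
\end{lemma}

\begin{proof}
For $b>0$, the commutator $[D,e^{-2b\psi}]$ is pointwise bounded by
$2be^{-2b\psi}$. Gronwall's inequality and the density of the domain of $D$
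give
\[
\|e^{-b\psi}e^{isD}\omega\|\le e^{b(|s|-a)}\|\omega\|.
\]
Letting $b\to\infty$ shows that $e^{isD}\omega$ is supported in
$\{\psi\ge a-|s|\}$. For $|s|\le h$ it can thus be transplanted to any space
with the same metric and complex near $\{\psi\ge a-h\}$. There it is the unique
weak solution of the wave equation with initial value $\omega$. Now apply
Fourier inversion.
\end{proof}

The proof also applies on coverings and cylinders. We refer to the lemma and
the following consequences as \emph{locality}. Let $f\in\cP$, and let $\varphi$
be supported in a fixed compact subset of an open set $U$. Then for $h\le h_0$
the number $S_h(g,\varphi)$ depends only on $U$ with its orientation, metric and
complex. The bound $h_0$ is uniform for uniformly quasi-isometric metrics. So
we may speak of $S_h(g,\varphi)$ when $g$ is given only on $U$. By a partition
of unity, the $\Gamma$-supertrace on a covering equals the supertrace on the
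base for small $h$.

\subsection{Passing to the heat operator}
Write $f_h(\lambda)=f(h\lambda)$.

\begin{lemma}\label{transfer}
Let $T$ be a continuous functional on $\cS$, and let $0<\vartheta<1$. Suppose
that $T(f_h)=c(f)+O(h^\vartheta)$ as $h\to0$ for every $f\in\cP$. Then there is
a constant $c$ such that $T(f_h)=cf(0)+O(h^\vartheta)$ for every $f\in\cS$.
\end{lemma}

\begin{proof}
By the Banach--Steinhaus theorem $c(\cdot)$ is continuous on $\cP$, and for
some Schwartz norm and some $p$,
\[
|T(f_h)-c(f)|\le\|f\|\,h^\vartheta(1+h)^p\qquad(f\in\cP,\ h>0).
\]
For $h\ge1$ this uses only the continuity of $T$. We have $c(f_a)=c(f)$ for
$0<a\le1$, and differentiation gives $c(\lambda f')=0$. Every element of $\cP$
that vanishes at $0$ has the form $\lambda f'$ with $f\in\cP$. So
$c(f)=cf(0)$.

For $f\in\cS$, a dyadic decomposition of $\hat f$ gives
$f=\sum_{j\ge0}F_j(2^j\cdot)$ with $F_j\in\cP$. The norms $\|F_j\|$ decay faster
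than any power of $2^{-j}$. Apply the inequality to $F_j$ and $2^jh$, and sum
over $j$.
\end{proof}

\subsection{The reflection lemma}
Fix $f\in\cP$. Suppose that $O(m)$ acts on $U$, preserving the complex and an
admissible metric $g_0$, and changing the orientation by the determinant. Call
a bounded tensor \emph{elementary of rank $\le j$} if it is fixed by the
pointwise stabilizer of some subspace of $\R^m$ of dimension at most $j$. A
tensor has \emph{rank $\le j$} if it is a uniform limit of sums of such tensors.

\begin{lemma}\label{reflect}
Let $g_\eps\sim\sum\eps^jg_j$ and $\varphi_\eps\sim\sum\eps^j\varphi_j$ be
smooth curves in $L^\infty$, with $\varphi_\eps$ supported in a fixed invariant
compact set. Suppose that $g_j$ and $\varphi_j$ have rank $\le j$. Then, for
each small $h$,
\[
S_h(g_\eps,\varphi_\eps)=O(\eps^m).
\]
The coefficient of $\eps^m$ is unchanged if, for each $j\ge1$, we add to $g_j$
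and $\varphi_j$ tensors of rank $\le j-1$.
\end{lemma}

\begin{proof}
By Lemma \ref{smoothdep} and locality, the derivatives of $S_h$ at $g_0$ are
bounded multilinear forms $\Lambda_q(T_1,\dots,T_q;\varphi)$ which transform by
the determinant. Suppose that the arguments are elementary, with ranks adding
up to less than $m$. Then some reflection fixes all of them, so the value is
zero. By continuity the same holds for all arguments whose ranks add up to less
than $m$. The coefficient of $\eps^j$ is a linear combination of the terms
$\Lambda_q(g_{j_1},\dots,g_{j_q};\varphi_{j_0})$ with $j_0+\dots+j_q=j$. Both
claims follow.
\end{proof}

We estimate ranks as follows. Let $O(m)$ act linearly on a ball in $\R^m$.
Polynomials are dense in $C^2$, and they are sums of powers of linear forms
$\ell$. Hence a smooth function $F$ has rank $\le1$. So do $dF$ and the Hessian
of $F$ for any invariant metric. Smooth one-forms and symmetric two-tensors
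have rank $\le2$, because they are approximated by sums of tensors
$\ell^q\,d\ell'$ and $\ell^q(d\ell')^2$. Multiplication by a bounded invariant
tensor does not increase the rank.

\section{The local signature theorem}\label{s:local}

Fix $f\in\cP$ and $\vartheta\in(0,1)$.

\begin{thm}\label{induction}
Let $g$ be a wedge metric on an open subset $U$ of a closed Cheeger space of
dimension $4n$. There are densities $b_Y(g)$ on the strata of $U$, including the
regular one, with the following properties.
\begin{enumerate}
\item[(a)] Each $b_Y(g)$ is smooth up to the boundary of the resolution of $Y$.
\item[(b)] For $\varphi\in C_c^\infty(U)$ we have
$S_h(g,\varphi)=\mu(g,\varphi)+O(h^\vartheta)$, where
$\mu(g,\varphi)=\sum_Y\int_Y\varphi\,b_Y(g)$.
\item[(c)] $b_Y(e^{2\sigma}g)=b_Y(g)$ for real $\sigma\in C^\infty(U)$.
\end{enumerate}
Suppose that $g$ and $\varphi$ depend smoothly on a parameter in a manifold
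with corners. Then so does $b_Y$, and (b) holds locally uniformly together with
all parameter derivatives.
\end{thm}

\begin{proof}
The functional $\mu$ determines the $b_Y$. They are therefore local, natural
under isomorphisms and base changes, and invariant under constant rescaling of
$g$. In particular the theorem is a local statement.

We use induction on the largest codimension of a stratum of $U$. The regular
case is treated at the end. Work in a chart $V\times C(Z)$ at a stratum $Y$ of
dimension $k$, and assume the theorem on $\{r>0\}$. Every construction below is
smooth in the parameters, and we suppress them.

\subsubsection*{Step 1: Blowing up the metric}
After the base change $r\mapsto w(y)r$ we may assume $w=1$. Choose an
orthonormal frame for $g_Y$. For $y_0\in V$ put
\[
\Psi_\eps(u,r,z)=(\exp_{y_0}(\eps u),\eps r,z),\qquad
g_\eps=\eps^{-2}\Psi_\eps^*g
\]
on $U_0=\{|u|<2,\ r<2\}$. In the normal coordinates $x=(u,r)$, formula
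\eqref{metric} gives
\[
g_\eps=a_{ij}(\eps x)\,dx^idx^j+2r\,\alpha_i(\eps x)\,dx^i+r^2\gamma(\eps x).
\]
The wedge conditions at the other strata are closed conditions on
$(a,\alpha,\gamma)(x)$ for each fixed $x$. So $g_\eps$ is a family of wedge
metrics, smooth in $y_0$ and in $\eps\in[0,\eps_0]$.

At $r=0$ we have $\alpha_i=0$ and $a_{ij}=\delta_{ij}+O(|u|^2)$. The first two
Taylor coefficients in $\eps$ therefore have the form
\begin{equation}\label{g1}
g_0=|dx|^2+r^2\gamma(0),\qquad
g_1=r\,c_{ij}\,dx^idx^j+2r^2\alpha_i'\,dx^i+r^2x^i\gamma_i,
\end{equation}
where $c_{ij}$, $\alpha_i'$ and $\gamma_i$ are tensors on $Z$. All $g_j$ have
coefficients that are polynomial in $x$. Let $O(k)$ act on the variable $u$.
Then every $g_j$ has rank $\le2$, and \eqref{g1} shows that $g_1$ has rank
$\le1$. So Lemma \ref{reflect} applies with $m=k$.

\subsubsection*{Step 2: The other densities are smooth up to $r=0$}
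Let $g_H=|dx|^2/r^2$ be the hyperbolic metric on $\{r>0\}$. The stabilizer
$O(k+1)$ of $o=(0,1)$ acts linearly in the ball model, and it preserves
$r^{-2}g_0=g_H+\gamma(0)$. In this step ranks refer to this action, on a small
ball about $o$.

All tensors $r^{-2}g_j$ have rank $\le2$. The formula for the change of the
Hessian under a conformal change gives, for any function $v(x)$,
\[
r^{-1}\Hess_{\rm Eucl}v=\Hess_{g_H}(v/r)-(v/r-\partial_rv)\,g_H.
\]
Taking $v=x^ix^j/2$ shows that $dx^idx^j/r$ has rank $\le1$. So do $dx^i$ and
$x^i$. By \eqref{g1}, the tensor $r^{-2}g_1$ has rank $\le1$.

Let $\chi$ be a bump function that is radial about $o$, and let
$\psi\in C^\infty(Z)$. Lemma \ref{reflect}, with $m=k+1$, gives
$S_s(r^{-2}g_\eps,\chi\psi)=O(\eps^{k+1})$ for each small $s$. By the inductive
hypothesis (b), with parameter $\eps$, we can let $s\to0$ in the Taylor
coefficients. By the inductive hypothesis (c), we can remove the factor
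$r^{-2}$. Hence
\[
\mu(g_\eps,\chi\psi)=O(\eps^{k+1}).
\]
Now let $\chi$ concentrate at $o$, and use that $C^\infty(Z)$ is dense in the
continuous functions on $Z$. It follows that, for each stratum $Y'\ne Y$, the
density $b_{Y'}(g_\eps)$ vanishes to order $k+1$ in $\eps$ at $x=o$.

On the other hand $b_{Y'}(g_\eps)=\Psi_\eps^*b_{Y'}(g)$ for $\eps>0$. At $x=o$
this is $\eps^{k+1}$ times the value of $b_{Y'}(g)$ at $(y,r)=(y_0,\eps)$.
Dividing by $\eps^{k+1}$, we see that $b_{Y'}(g)$ is smooth up to $r=0$.

\subsubsection*{Step 3: Convergence, and the density on $Y$}
By induction we may assume that $\varphi$ is supported in $\{r<\eps_0/2\}$.
Choose a radial function $\chi\in C_c^\infty(\{|u|<1\})$ with integral $1$.
Choose $\zeta\in C_c^\infty([0,1))$ equal to $1$ on $[0,\frac12]$, and put
$\beta(r)=-r\zeta'(r)$. Let $dy_0$ be the volume density of $g_Y$. The function
\[
n_\eps(y)=\eps^{-k}\int\chi\bigl(\eps^{-1}\exp_{y_0}^{-1}y\bigr)\,dy_0
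\]
is smooth up to $\eps=0$, with $n_0=1$, as one sees in normal coordinates at
$y$. Put $\varphi_\eps=\Psi_\eps^*(\varphi/n_\eps)$.

Fix $s_0$ such that locality holds on $U_0$ for $s\le s_0$ and for supports in
$\{|u|\le1,\ r\le1\}$. Put $\eps_1=h/s_0$. We have
\[
\varphi=\varphi\,\zeta(r/\eps_1)
+\int_{\eps_1}^{\eps_0}\varphi\,\beta(r/\eps)\frac{d\eps}\eps.
\]
Localize each term in $y$ at its own scale, using $\chi/n_\eps$, and rescale.
This gives the exact identity
\begin{equation}\label{decomp}
S_h(g,\varphi)=\int_Y\Bigl(G(\eps_1)
+\int_{\eps_1}^{\eps_0}A(\eps,h/\eps)\frac{d\eps}\eps\Bigr)dy_0,
\end{equation}
where
\[
G(\eps)=\eps^{-k}S_{s_0}(g_\eps,\chi\zeta\varphi_\eps),\qquad
A(\eps,s)=\eps^{-k}S_s(g_\eps,\chi\beta\varphi_\eps).
\]

The function $\varphi_0$ is constant, and every Taylor coefficient $\varphi_j$
has $O(k)$-rank $\le1$. By Lemma \ref{reflect}, $G$ and $A(\cdot,s)$ are smooth
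up to $\eps=0$. The function $\chi\beta\varphi_\eps$ is supported in $\{r>0\}$.
So the inductive hypothesis and Taylor's formula give
\[
A(\eps,s)=\eps^{-k}\mu(g_\eps,\chi\beta\varphi_\eps)+E(\eps,s),
\]
where $E$ and all its derivatives in $\eps$ and $y_0$ are $O(s^\vartheta)$.

Undoing the rescaling, we see that the first summand contributes to
\eqref{decomp} the amount
\[
\mu\bigl(g,(1-\zeta(r/\eps_1))\varphi\bigr)
=\sum_{Y'\ne Y}\int_{Y'}\varphi\,b_{Y'}+O(h).
\]
The last equality holds by Step 2. For the second summand we use
$|E(\eps,s)-E(0,s)|\le C\eps s^\vartheta$ and $\vartheta<1$ to get
\[
\int_{\eps_1}^{\eps_0}E(\eps,h/\eps)\frac{d\eps}\eps
=\int_0^{s_0}E(0,s)\frac{ds}s+O(h^\vartheta).
\]
Therefore
\[
S_h(g,\varphi)=\sum_{Y'\ne Y}\int_{Y'}\varphi\,b_{Y'}
+\int_Y(J\varphi)(y_0)\,dy_0+O(h^\vartheta),\qquad
J\varphi=G(0)+\int_0^{s_0}E(0,s)\frac{ds}s.
\]

The function $J\varphi$ is smooth and depends linearly on $\varphi$. Suppose
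that $\varphi|_Y$ and its differential vanish at $y_0$. Then $\varphi_0=0$, and
$\varphi_1$ has rank $0$. The second part of Lemma \ref{reflect} gives $G(0)=0$
and $A(0,s)=0$ for all $s$. Hence $(J\varphi)(y_0)=0$. So $J$ is a first order
differential operator applied to $\varphi|_Y$. Its coefficients are smooth, as
one sees by applying it to $1$ and to the coordinates $y^i$. Integration by
parts gives $\int J\varphi\,dy_0=\int\varphi\,b_Y$ with $b_Y$ smooth. This proves
(a) and (b).

\subsubsection*{Step 4: Conformal invariance}
Take coordinates $x=(u,r)$ centred at $y_0$, and a cutoff $\chi(|u|,r)$. By (a),
the strata $Y'\ne Y$ contribute $O(\eps^{k+1})$ to $\mu(g_\eps,\chi)$. Applying
(b) to the family $g_\eps$, we obtain
\begin{equation}\label{bY}
b_Y(g)(y_0)\int\chi(|u|,0)\,du
=\lim_{s\to0}\frac1{k!}\,\partial_\eps^kS_s(g_\eps,\chi)\big|_{\eps=0}.
\end{equation}
This holds for every wedge metric, with $g_\eps$ formed by dilating $x$ and with
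$b_Y$ measured against $du$. Assume now that $g$ is normalized as in Step 1. By
\eqref{bY} and Lemma \ref{reflect}, a wedge metric $g'$ has the same density at
$y_0$ as $g$ provided that, for the action of $O(k)$,
\begin{equation}\label{same}
g_0'=g_0,\qquad g_1'-g_1\text{ has rank }0,\qquad
g_2'-g_2\text{ has rank}\le1.
\end{equation}
Higher coefficients do not matter, since they always have rank $\le2$.

For $b\in\R^k\times\{0\}$ consider the base change
\[
\Phi_b(x)=\kappa(x)\,(x+|x|^2b),\qquad
\kappa(x)=\bigl(1+2\langle b,x\rangle+|b|^2|x|^2\bigr)^{-1}.
\]
It is an isometry of $g_H$, and its derivative at $0$ is the identity. The maps
$\Phi_{\eps b}$ form the flow of the vector field
$\xi=|x|^2b-2\langle b,x\rangle x$. Put
$g'=\kappa^{-2}\Phi_b^*g=r^2\Phi_b^*(r^{-2}g)$. Then
$g_\eps'=r^2\Phi_{\eps b}^*(r^{-2}g_\eps)$, and so
\[
g_0'=g_0,\qquad g_1'=g_1,\qquad g_2'-g_2=r^2\mathcal L_\xi(r^{-2}g_1).
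\]
We check that the last tensor has rank $\le1$. The second and third terms of
$g_1$ in \eqref{g1} contribute $2r^2\alpha_i'\,d(\xi x^i)$ and
$r^2(\xi x^i)\gamma_i$, which have rank $\le1$. The first term is a combination
of tensors $r\,d\ell^2$ with $\ell$ linear in $x$, and a direct computation gives
\[
r^2\mathcal L_\xi(d\ell^2/r)
=r\Hess_{\rm Eucl}\bigl(\ell(b)\,\ell\,|x|^2-\langle b,x\rangle\ell^2\bigr)
-2r\,\ell(b)\,\ell\,|dx|^2.
\]
This also has rank $\le1$. So $g'$ satisfies \eqref{same}.

Now let $\sigma$ be given. By scale invariance we may assume $\sigma(y_0)=0$.
We have
\[
\Phi_b^*(e^{2\sigma}g)=e^{2\sigma'}g',\qquad
\sigma'=\sigma\circ\Phi_b+\log\kappa.
\]
Choose $b=\frac12\nabla_u\sigma(0)$. Then $\sigma'=r\sigma_1(z)+O(|x|^2)$.
Multiplication by $e^{2\sigma'}$ adds to $g_1'$ the tensor $2r\sigma_1g_0$, of
rank $0$. It adds to $g_2'$ the tensor $2r\sigma_1g_1$ and a polynomial multiple
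of $g_0$, both of rank $\le1$. So $e^{2\sigma'}g'$ satisfies \eqref{same} too.
By naturality, and since $d\Phi_b(0)$ is the identity,
$b_Y(e^{2\sigma}g)(y_0)=b_Y(g)(y_0)$. This proves (c).

\subsubsection*{The regular case}
If $U$ is a manifold, carry out Steps 1 and 3 without the variables $r$ and $z$.
Only the term $G$ occurs in \eqref{decomp}, and we obtain (a) and (b). Embed a
chart in a closed manifold. Lemma \ref{transfer} and the classical local
signature theorem \cite{Gi,ABP} show that the density is $f(0)L(g)$. It is
conformally invariant because Pontryagin forms are \cite{CS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Apply Lemma \ref{transfer} to $T(f)=\Str(\varphi f(D))$. It shows that the
densities of Theorem \ref{induction} are $f(0)$ times densities independent of
$f$, and that (b) holds for all $f\in\cS$. Take $f(\lambda)=e^{-\lambda^2}$ and
$h=\sqrt t$.
\end{proof}

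From now on $b_Y$ denotes the density for $f(0)=1$. If $M$ has boundary, we
define $b_Y$ by passing to the double. All densities vanish on the collar,
because there they are invariant under translations and odd under reflections.

\section{Signatures of coverings of Cheeger spaces with boundary}\label{s:sign}

In this section and the next, $M$ is a compact Cheeger space of dimension $4n$
with boundary $N$. Its metric is only assumed to be admissible, and equal to
$dr^2+g_N$ on a collar. The operators $\Pi$, $\Pi_\delta$ and $K$ refer to
$Z=N_\Gamma$.

\subsection{The two signatures}
Let $\cH$ be the space of harmonic $2n$-forms of the complex on
$M_{\Gamma,\infty}$. The \emph{Hodge signature} is the $\Gamma$-signature of
$Q(\omega,\eta)=\int\omega\wedge\bar\eta$ on $\cH$.

The relative complex consists of the forms on $M_\Gamma$ whose extension by zero
lies in the complex of $M_{\Gamma,\infty}$. Translation along the collar shows
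that it is the closure of the forms that vanish near $N_\Gamma$. So on a Witt
space it is the minimal complex of \cite{PV2}. Let $\mathscr Z$ be its space of
closed $2n$-forms. The \emph{de Rham signature} is the $\Gamma$-signature of $Q$
on $\mathscr Z$. This is the difference of the $\Gamma$-dimensions of the
positive and negative spectral subspaces of the operator representing $Q$. By
self-duality the closure of the exact forms lies in the radical of $Q$, so one
may equally work on reduced cohomology.

\subsection{Capping the boundary}
Attach to $M_\Gamma$, along $r=R$, the space $(0,R]\times N_\Gamma$ with metric
$dr^2+\min(r,1)^2g_N$. Call the result $\widehat M$. Since $\dim N$ is odd,
Lemma \ref{cone} shows that no condition is needed at $r=0$. By Lemmas
\ref{glue} and \ref{cone}, the complex of $\widehat M$ is self-dual and
summable.

\begin{lemma}\label{cap}
The space $\cH$ has finite $\Gamma$-dimension, and for $f\in\cS$ and $h>0$,
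\[
\Str_\Gamma f(hD_{\widehat M})=f(0)\sign^\Gamma_{\rm Ho}(M_{\Gamma,\infty}).
\]
\end{lemma}

\begin{proof}
The polar decomposition of $D$ shows that the left side is $f(0)$ times the
$\Gamma$-trace of $\tau$ on $\ker D$. The kernel is graded by degree, so only
degree $2n$ contributes, and there $\tau=*$. A $2n$-form is harmonic if and only
if it is $L^2$, and both it and its Hodge star are closed sections of $\cD$ over
$\{r>0\}$. These conditions are conformally invariant, and $\widehat M$ is
conformal to $M_{\Gamma,\infty}$. So the harmonic $2n$-forms of $\widehat M$ are
exactly $\cH$.
\end{proof}

\subsection{Equality of the signatures}

\begin{prop}\label{dRHo}
We have
$\sign^\Gamma_{\rm dR}(M_\Gamma,N_\Gamma)=\sign^\Gamma_{\rm Ho}(M_{\Gamma,\infty})$.
This number does not depend on the admissible metric.
\end{prop}

\begin{proof}
Let $P:\mathscr Z\to\cH$ be the harmonic projection. The form $\omega-P\omega$
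is a limit of exact forms, so $Q(\omega,\eta)=Q(P\omega,P\eta)$. We claim that
$P$ has dense range.

Let $\omega\in\cH$. On the cylinder and the collar, $(1-\Pi_\delta)\omega$
solves an ordinary differential equation in $r$ with a bounded constant
coefficient. The component $\Pi\omega$ is constant and $L^2$, so it is zero.
Evaluating $(1-\Pi_\delta)\omega$ at one value of $r$ gives a bounded
equivariant map from $\cH$ to two copies of the range of
$\mathbf 1_{(0,\delta^2)}(\Delta_{N})$. The $\Gamma$-dimension of this range
tends to $0$ with $\delta$. So the kernels $\cH_\delta$ of these maps have dense
union in $\cH$.

If $\omega\in\cH_\delta$, then $\omega=\Pi_\delta\omega=dK\omega$ on the cylinder
and the collar. Let $\chi(r)$ be $1$ on the cylinder and $0$ beyond the collar.
The form $\omega-d(\chi K\omega)$ lies in $\mathscr Z$ and projects to $\omega$.
This proves the claim.

The form $Q$ on $\mathscr Z$ is represented by $P^*\tau P$, which is injective
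on $(\ker P)^\perp$. Its positive and negative spectral subspaces
$\mathscr Z_\pm$ therefore satisfy
$\dim_\Gamma\mathscr Z_++\dim_\Gamma\mathscr Z_-=\dim_\Gamma\cH$. Let $\cH_\pm$
be the eigenspaces of $\tau$. Since $\pm Q$ is positive definite on
$\mathscr Z_\pm$, the map $(1\pm\tau)P$ injects $\mathscr Z_\pm$ into $\cH_\pm$.
Hence $\dim_\Gamma\mathscr Z_\pm=\dim_\Gamma\cH_\pm$. This argument works for any
equivalent invariant inner product on $\mathscr Z$, which gives the last
statement.
\end{proof}

\section{The signature formula}\label{s:formula}

\subsection{The cylinder}
By Proposition \ref{sheaf}(iii), on $\R\times N_\Gamma$ we have
$D^\pm=\pm\partial_r+B$, under the usual identifications of the eigenspaces of
$\tau$ with the forms on $N_\Gamma$. Here $B$ is self-adjoint and
$B^2=\Delta_N$. The operator $D^2$ equals $-\partial_r^2+B^2$ on both
eigenspaces. So for bounded compactly supported $\chi$,
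\begin{equation}\label{cyl0}
\Str_\Gamma\bigl(\chi(r)\Pi_\delta f(hD)\bigr)=0,
\end{equation}
and the same holds without $\Pi_\delta$.

For $f\in\cS$ write $f'(\lambda)=\lambda\,q(\lambda^2)$, and put
\[
f^\flat(\lambda)=-\frac\lambda\pi\int_\R q(\xi^2+\lambda^2)\,d\xi,\qquad
\eta^\Gamma_h(f)=\frac12\int_h^\infty\Tr_\Gamma f^\flat(sB)\,\frac{ds}s.
\]
The function $f^\flat$ is an odd Schwartz function. So
$\int_h^\infty|f^\flat(s\lambda)|\,ds/s$ is bounded and decays rapidly in
$\lambda$. By summability the integral defining $\eta_h^\Gamma(f)$ converges
absolutely, and it is continuous in $f$. We have
$\eta^\Gamma_h(f)=\eta_1^\Gamma(f_h)$. For $f=e^{-\lambda^2}$ we find
$f^\flat=2\pi^{-1/2}\lambda e^{-\lambda^2}$, so $\eta^\Gamma_h(f)$ is the part
$t\ge h^2$ of \eqref{eta}.

Let $\psi(r)$ decrease from $1$ to $0$, with $\psi'$ compactly supported. The
diagonal blocks of $[D,\psi]D$ are $-\psi'(B\pm\partial_r)$, and
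$f'(hD)=hD\,q(h^2D^2)$. The Fourier transform in $r$ gives
\begin{equation}\label{cyl}
-\frac12\Str_\Gamma\bigl([D,\psi]\Pi_\delta f'(hD)\bigr)
=-\frac h{2\pi}\int_\R\Tr_\Gamma\bigl(\Pi_\delta B\,q(h^2\xi^2+h^2B^2)\bigr)d\xi
=\frac1{2h}\Tr_\Gamma\bigl(\Pi_\delta f^\flat(hB)\bigr).
\end{equation}
Again the same holds without $\Pi_\delta$.

\subsection{The contribution of the cap}
Let $\Sigma_R=(0,2R)\times N_\Gamma$ with metric
$dr^2+\min(r,1,2R-r)^2g_N$. Let $\psi_R(r)$ be $1$ for $r\le R$ and $0$ for
$r\ge R+1$.

\begin{lemma}\label{tip}
For $f\in\cP$ and $R\ge h+3$ we have
$\Str_\Gamma\bigl(\psi_Rf(hD_{\Sigma_R})\bigr)=-\eta^\Gamma_h(f)$.
\end{lemma}

\begin{proof}
The range of $\Pi$ contributes nothing. Indeed, $\psi_Rf(hD)$ preserves the
summand belonging to harmonic $p$-forms on $N_\Gamma$, while $\tau$ maps it to
the summand for $4n-1-p\ne p$. Put
\[
F(h)=\Str_\Gamma\bigl(\psi_R\Pi_\delta f(hD)\bigr).
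\]
By locality and \eqref{cyl0}, this does not depend on $R\ge h+3$. Since $D$ is
odd,
\[
F'(h)=\Str_\Gamma\bigl(\psi_R\Pi_\delta Df'(hD)\bigr)
=-\frac12\Str_\Gamma\bigl([D,\psi_R]\Pi_\delta f'(hD)\bigr).
\]
By locality this equals \eqref{cyl}.

By \eqref{homotopy} we have $|D|\ge\delta$ on the range of $\Pi_\delta$, for
every $R$. The space $\Sigma_R$ is quasi-isometric to $\Sigma_1$ with constant
$R$, so its counting function is polynomially bounded in $R$ and $\Lambda$.
Taking $R=h+3$ and using the rapid decay of $f$, we get $F(h)\to0$ as
$h\to\infty$. Hence
\[
F(h)=-\frac12\int_h^\infty\Tr_\Gamma\bigl(\Pi_\delta f^\flat(sB)\bigr)\frac{ds}s.
\]
Let $\delta\to0$, using normality of the trace on the left and dominated
convergence on the right.
\end{proof}

\subsection{Proofs of the main results}
Let $f\in\cP$, let $h$ be small, and take $R=4$. Split the supertrace in Lemma
\ref{cap} into the parts over $M_\Gamma$ and over the cap. By locality, the
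first part equals $S_h(g,\mathbf 1_M)$, computed on the double of $M$. By
locality, \eqref{cyl0} and Lemma \ref{tip}, the second equals
$-\eta^\Gamma_h(f)$. Thus, for every admissible metric of product type near $N$,
\begin{equation}\label{master}
f(0)\sign^\Gamma_{\rm Ho}(M_{\Gamma,\infty})=S_h(g,\mathbf 1_M)-\eta^\Gamma_h(f).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
The first equality is Proposition \ref{dRHo}. By \eqref{cyl0}, we may replace
$\mathbf 1_M$ in \eqref{master} by a smooth function which equals $1$ on $M$ and
is cut off in the adjacent collar of the double. Theorem \ref{induction} then
gives
\begin{equation}\label{limit}
\eta^\Gamma_h(f)=f(0)\Bigl(\int_ML(g)+\sum_Y\int_Yb_Y
-\sign^\Gamma_{\rm Ho}(M_{\Gamma,\infty})\Bigr)+O(h^\vartheta).
\end{equation}
By Lemma \ref{transfer}, applied to $T=\eta_1^\Gamma$, this holds for all
$f\in\cS$. Take $f=e^{-\lambda^2}$ and let $h\to0$. Absolute convergence follows
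from Theorems \ref{local} and \ref{etathm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{etathm}]
Since $\dim N$ is odd, the cone over $N$ is a Cheeger space with boundary $N$.
It carries a wedge metric equal to $dr^2+g_N$ near the boundary. Applying
\eqref{limit} to the cone, with trivial group, shows that
$\eta_h(f)=cf(0)+O(h^\vartheta)$.

For $f\in\cP$ and small $h$, locality shows that the left side of \eqref{cyl},
without $\Pi_\delta$, is the same on $\R\times N_\Gamma$ and on $\R\times N$. So
\begin{equation}\label{const}
\eta_h^\Gamma(f)-\eta_h(f)\ \text{ is independent of $h$ for small $h$.}
\end{equation}
By Lemma \ref{transfer}, $\eta^\Gamma_h(f)=c_\Gamma f(0)+O(h^\vartheta)$ for all
$f\in\cS$. Apply this to $\lambda f'$, where $f=e^{-\lambda^2}$. We obtain
\[
-\frac h{\sqrt\pi}\Tr_\Gamma\bigl(Be^{-h^2B^2}\bigr)
=h\,\partial_h\eta^\Gamma_h(f)=\eta_h^\Gamma(\lambda f')=O(h^\vartheta).
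\]
Since $\vartheta<1$ is arbitrary, this is the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rho}]
The proof of \eqref{const} applies to any admissible metric. By Lemma
\ref{transfer} there is a number $\rho$ such that
$\eta_h^\Gamma(f)-\eta_h(f)\to f(0)\rho$ for all $f\in\cS$. Taking
$f=e^{-\lambda^2}$ shows that the integral converges to $\rho$. Subtracting the
identities \eqref{master} for $M$ and $M_\Gamma$, and using Proposition
\ref{dRHo}, gives \eqref{defect}.

Finally, apply \eqref{defect} to $[0,1]\times N$, with an admissible metric that
induces two given metrics on the ends. The signatures do not depend on the
metric. They vanish, because a product metric has an orientation-reversing
isometry. So the two rho invariants agree.
\end{proof}

\section{Geometric examples}\label{s:examples}

\subsection{Failure of the formula on general pseudomanifolds}

\begin{proof}[Proof of Theorem \ref{sharp}]
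Consider the minimal complex of the cone $(0,1)\times Z$. By \eqref{homotopy} it
is acyclic on the range of $1-\Pi$. On the range of $\Pi$, a closed form
containing no $dr$ is constant in $r$ and vanishes at $r=1$, so it is zero.
Hence every cohomology class is represented by a multiple of $dr$. By the
K\"unneth formula the same holds on $M$ and on $M_\Gamma$. So $Q=0$, and both
signatures vanish.

For product metrics on the boundary, $\eta(L\times Z)=\pm\eta(L)\sign(Z)$. For
the round metrics, $\eta(S^3)=0$ and $\eta(L(3,1))=\pm\frac29$, see \cite{APS}.
Hence
\[
\rho_\Gamma(\partial M)=\pm\tfrac29\sign(Z).
\]
So \eqref{defect} holds exactly when $\sign(Z)=0$. This is also the condition
for $H^{2m}(Z;\R)$ to contain a Lagrangian subspace.
\end{proof}

For $Z=\mathbb{CP}^2$ it follows that no choice of densities, the same on $M$ and
on its coverings, can make Theorem \ref{main} true for the minimal extension.

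\subsection{Dependence on the mezzoperversity}
For manifolds with boundary, the dependence of rho invariants on a Lagrangian
boundary condition is studied in \cite{KL}. A similar dependence occurs on
closed Cheeger spaces.

\begin{prop}
There is a closed three-dimensional pseudomanifold with an infinite cyclic
covering such that $\rho_\Gamma$ takes every value in $(-2,2)$ as the self-dual
mezzoperversity varies.
\end{prop}

\begin{proof}
Let $N$ be the suspension of the square flat torus $\T^2$, with its two
vertices identified. Let $N_\Gamma$ be the infinite chain of suspensions. The
link consists of two tori with opposite orientations. For $\theta\in(0,2\pi)$,
let $W$ be the graph of the rotation of $H^1(\T^2;\R)=\R^2$ by $\theta$. It is
Lagrangian.

Split off the forms whose $\T^2$-component is a harmonic one-form. On the
complement the complex does not involve $W$. There the reflection $r\mapsto2-r$
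anticommutes with $B$, so the complement contributes to neither eta invariant.

On the remaining summand the even part of $B$ is $\pm J\partial_r$. It acts on
$\mathbb C^2$-valued functions on $[0,2]$, where $J$ is the rotation by $\pi/2$,
and the two end values differ by the rotation by $\theta$. Up to a common sign,
its eigenvalues are $(\theta+2\pi j)/2$ for $j\in\mathbb Z$, each with
multiplicity two. Hence $\eta(N)=\pm2(1-\theta/\pi)$. On the covering the
operator is unitarily equivalent to $\pm J\partial_r$ on $\R$, by a locally
constant gauge transformation. Its spectral density is symmetric, so
$\eta_\Gamma(N)=0$. Thus $\rho_\Gamma(N)=\mp2(1-\theta/\pi)$.
\end{proof}

\begin{thebibliography}{ALMP3}

\bibitem[AGR]{AGR} P. Albin and J. Gell-Redman, \emph{The index formula for
families of Dirac type operators on pseudomanifolds}, arXiv:1712.08513.

\bibitem[ALMP1]{ALMP1} P. Albin, E. Leichtnam, R. Mazzeo and P. Piazza,
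\emph{The signature package on Witt spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 45
(2012), 241--310.

\bibitem[ALMP2]{ALMP2} P. Albin, E. Leichtnam, R. Mazzeo and P. Piazza,
\emph{Hodge theory on Cheeger spaces}, arXiv:1307.5473.

\bibitem[ALMP3]{ALMP3} P. Albin, E. Leichtnam, R. Mazzeo and P. Piazza,
\emph{The Novikov conjecture on Cheeger spaces}, J. Noncommut. Geom. 11 (2017),
451--506.

\bibitem[AP]{AP} P. Albin and P. Piazza, \emph{Stratified surgery and K-theory
invariants of the signature operator}, arXiv:1710.00934.

\bibitem[ABP]{ABP} M. Atiyah, R. Bott and V. Patodi, \emph{On the heat equation
and the index theorem}, Invent. Math. 19 (1973).

\bibitem[APS]{APS} M. Atiyah, V. Patodi and I. Singer, \emph{Spectral asymmetry
and Riemannian geometry I, II, III}, Math. Proc. Cambridge Philos. Soc. 77
(1975), 78 (1975), 79 (1976).

\bibitem[Ba1]{Ba1} M. Banagl, \emph{Extending intersection homology type
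invariants to non-Witt spaces}, Mem. Amer. Math. Soc. 160 (2002).

\bibitem[Ba2]{Ba2} M. Banagl, \emph{Topological and Hodge L-classes of singular
covering spaces and varieties with trivial canonical class}, arXiv:1706.03578.

\bibitem[Br]{Br} J. Br\"uning, \emph{The signature operator on manifolds with a
conical singular stratum}, Ast\'erisque 328 (2009).

\bibitem[BL]{BL} J. Br\"uning and M. Lesch, \emph{Hilbert complexes}, J. Funct.
Anal. 108 (1992).

\bibitem[Ch1]{Ch1} J. Cheeger, \emph{On the spectral geometry of spaces with
cone-like singularities}, Proc. Nat. Acad. Sci. USA 76 (1979).

\bibitem[Ch2]{Ch2} J. Cheeger, \emph{On the Hodge theory of Riemannian
pseudomanifolds}, Proc. Sympos. Pure Math. 36 (1980).

\bibitem[Ch3]{Ch3} J. Cheeger, \emph{Spectral geometry of singular Riemannian
spaces}, J. Differential Geom. 18 (1983).

\bibitem[CGT]{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation
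speed, kernel estimates for functions of the Laplace operator, and the geometry
of complete Riemannian manifolds}, J. Differential Geom. 17 (1982).

\bibitem[CS]{CS} S.-S. Chern and J. Simons, \emph{Characteristic forms and
geometric invariants}, Ann. of Math. 99 (1974).

\bibitem[Gi]{Gi} P. Gilkey, \emph{Curvature and the eigenvalues of the Laplacian
for elliptic complexes}, Adv. Math. 10 (1973).

\bibitem[KL]{KL} P. Kirk and M. Lesch, \emph{On the rho invariant for manifolds
with boundary}, arXiv:math/0203097.

\bibitem[Lu]{Lu} W. L\"uck, \emph{$L^2$-invariants: theory and applications to
geometry and $K$-theory}, Springer, 2002.

\bibitem[LS]{LS} W. L\"uck and T. Schick, \emph{Various $L^2$-signatures and a
topological $L^2$-signature theorem}, in: High-dimensional manifold topology,
World Scientific, 2003.

\bibitem[PV1]{PV1} P. Piazza and B. Vertman, \emph{Eta and rho invariants on
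manifolds with edges}, Ann. Inst. Fourier 69 (2019), 1955--2035.

\bibitem[PV2]{PV2} P. Piazza and B. Vertman, \emph{Signatures of Witt spaces
with boundary}, arXiv:2004.14157.

\bibitem[Te]{Te} N. Teleman, \emph{The index of signature operators on Lipschitz
manifolds}, Publ. Math. IH\'ES 58 (1983).

\bibitem[Va]{Va} B. Vaillant, \emph{Indextheorie f\"ur \"Uberlagerungen},
Diplomarbeit, Universit\"at Bonn, 1997.

\end{thebibliography}

\end{document}
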